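\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Gaps among small canonical volumes]{On the gaps among small volumes of minimal $n$-folds with canonical dimension $n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The least canonical volume of a minimal $n$-fold of general type with canonical dimension $n-1$ is known, and is about $3/n$. For $n\geq 4$ we classify the canonical models attaining it: they form one family of weighted hypersurfaces. For $n\geq 7$ we prove that all other varieties of this kind satisfy $K^n\geq \frac3n+\frac{c}{n^2}$, where $c=\frac{27}{10},\,2,\,\frac76$ according as $n\equiv 0,1,2 \pmod 3$. In the last two cases there is a second gap. Examples show that all the constants are optimal and that, at the scale $n^{-2}$, no further gap survives as $n\to\infty$.
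\end{abstract}
\maketitle

\section{Introduction}

Every variety of general type has a minimal model \cite{BCHM}, and a basic task of classification theory is to find which canonical volumes these models can have. The problem is most accessible when the canonical map has a large image. Let $Y$ be a minimal $n$-fold of general type. If its canonical map is generically finite, then $K_Y^n\geq 2$ by Kobayashi \cite{Kob}. This paper deals with the next case, where the \emph{canonical dimension}, that is, the dimension of the canonical image, is $n-1$.

In this case Chen, Jiang and Li \cite[Theorem 1.4]{CJL} proved that $K_Y^n\geq \frac2{n-1}$ for $3\leq n\leq 5$ and that $K_Y^n\geq \frac1{(n-1)^2}\lceil\frac{8(n-2)}3\rceil$ for $n\geq 6$. Chen, Esser and Wang \cite{CEW} then found the exact minimum
$$v_{n,n-1}=\frac{6}{2n+(n\bmod 3)}=\frac{2}{\lfloor 2(n+1)/3\rfloor}.$$
They also explained in \cite[Section 5]{CEW} that a variety attaining it is fibered in curves of genus $2$ over $\bP^{n-1}$, with surface sections resembling those of their examples. In dimension $3$, the canonical models attaining the minimum were described by Chen, Hu and Jiang \cite{CHJ}, and gaps above the Noether line were found by Hu and Zhang \cite{HZ}. These results suggest the following.

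\begin{question}
Which $n$-folds of canonical dimension $n-1$ have volume $v_{n,n-1}$? What is the best lower bound for all the others, and where are the subsequent gaps?
\end{question}

Our answers are the next three theorems.

\begin{thm}\label{min}
Let $n\geq 4$ and $p=\lfloor\frac{2(n+1)}3\rfloor$. A minimal $n$-fold $Y$ of general type has canonical dimension $n-1$ and $K_Y^n=v_{n,n-1}$ if and only if its canonical model is a hypersurface
\begin{equation}\label{hyp}
\big(z^2=f(x_1,\dots,x_n,y)\big)\subset \bP(1^n,\,p,\,p+n+1).
\end{equation}
\end{thm}

Canonical singularities are preserved by small deformations \cite{Kaw}, so these canonical models are parametrized by an open subset of an affine space. In particular they are all deformation equivalent. For instance, the various $4$-folds of canonical dimension $3$ and volume $\frac23$ in \cite[Section 6]{CJL} all have canonical models of degree $16$ in $\bP(1^4,3,8)$.

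\begin{thm}\label{gap}
Let $Y$ be a minimal $n$-fold of general type with canonical dimension $n-1$, where $n\geq 7$.
\begin{enumerate}
\item If $n\equiv 0\pmod 3$, then
$$K_Y^n=\frac3n\quad\text{or}\quad K_Y^n\geq \frac3n+\frac{27}{10n^2}.$$
\item If $n\equiv 1\pmod 3$, then
$$K_Y^n=\frac6{2n+1}\quad\text{or}\quad \frac3n+\frac2{n^2}\leq K_Y^n\leq\frac3{n-1}\quad\text{or}\quad K_Y^n\geq \frac3n+\frac{33}{10n^2}.$$
\item If $n\equiv 2\pmod 3$, then
$$K_Y^n=\frac3{n+1}\quad\text{or}\quad \frac3n+\frac7{6n^2}\leq K_Y^n\leq\frac6{2n-1}\quad\text{or}\quad K_Y^n\geq \frac3n+\frac{10}{3n^2}.$$
\end{enumerate}
\end{thm}

To express that this list of gaps is complete, define the \emph{excess} of an $n$-fold $Y$ by
$$\varepsilon(Y)=n^2K_Y^n-3n.$$

\begin{thm}\label{sharp}
Each of the seven bounds in Theorem~\ref{gap} is attained for infinitely many $n$. Moreover, let $\Lambda_i$ be the set of finite limits of $\varepsilon(Y)$ along sequences of minimal $n$-folds of general type with canonical dimension $n-1$, where $n\equiv i\pmod 3$ and $n\to\infty$. Then
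\begin{align*}
\Lambda_0&=\{0\}\cup[\tfrac{27}{10},\infty),\\
\Lambda_1&=\{-\tfrac32\}\cup[2,3]\cup[\tfrac{33}{10},\infty),\\
\Lambda_2&=\{-3\}\cup[\tfrac76,\tfrac32]\cup[\tfrac{10}3,\infty).
\end{align*}
\end{thm}

As in \cite{CJL,CEW}, we estimate the volume on the surface lying over a general line of the canonical image. Instead of extension or vanishing theorems, we use an inequality for the individual components of the fixed part of the canonical system. It bounds $\varepsilon(Y)$ from below by a sum of local terms, which are read off from the Newton polygons of the genus $2$ fibration. The gaps arise from comparing this estimate with an upper bound for the volume. The argument does not use the value of $v_{n,n-1}$.

Section~\ref{sec2} contains the inequality for the fixed part. The local terms are computed in Section~\ref{sec3}, and Theorems~\ref{min} and~\ref{gap} are proved in Section~\ref{sec4}. The examples proving Theorem~\ref{sharp} are constructed in Section~\ref{sec5}.

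\section{Preliminaries}\label{sec2}

\subsection{Convention and notation}\

We work over $\bC$. A projective variety is \emph{minimal} if it has $\mathbb Q$-factorial terminal singularities and nef canonical divisor.

Let $Y$ be a minimal $n$-fold of general type with canonical dimension $n-1$, where $n\geq 3$. Let $R=\bigoplus_m R_m$ be its canonical ring and $X=\operatorname{Proj}R$ its canonical model. Thus $X$ has canonical singularities, $K_X$ is ample, and $K_X^n=K_Y^n$.

Take a resolution $\pi\colon X'\to X$ such that $|K_{X'}|=|M|+Z$, where $|M|$ is free and $Z$ is the fixed part. Let $\varphi$ be the morphism defined by $|M|$. Set
$$L=\pi^*K_X,\qquad \Theta=Z-K_{X'/X}.$$
The pull-back of a general member of $|K_X|$ is $M+\Theta$. Hence $0\leq\Theta\leq Z$ and $L\sim_{\mathbb Q}M+\Theta$. As $L$ and $M$ are nef,
\begin{equation}\label{chain}
K_X^n\geq (L^2\cdot M^{n-2})\geq (L\cdot M^{n-1}).
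\end{equation}
For a prime divisor $G$ on $X'$, put
$$a(G)=1+\mult_GZ,\qquad \theta(G)=\mult_G\Theta.$$
These numbers are unchanged on passing to a higher model, so they are defined for all prime divisors over $X$. Note that $a(G)$ is a positive integer.

\subsection{The fixed part of the canonical system}\

The following lemma is a version of the familiar Jacobian estimate for the Rees valuations of an ideal.

\begin{lem}\label{rees}
Let $i\in\{0,1\}$, and let $G$ be a component of $Z$ such that $(L^i\cdot M^{n-1-i}\cdot G)>0$. Then
$$a(G)\leq (n+1-i)\,\theta(G).$$
\end{lem}

\begin{proof}
Let $\eta$ be the generic point of $\pi(G)$ and $c$ its codimension in $X$. The assumption implies that $c\leq n-i$ and that $(\pi,\varphi)$ is generically finite on $G$. Choose $u_1,\dots,u_{n-c}\in\OO_{X,\eta}$ lifting a transcendence basis of $\bC(\eta)$, and choose general $\omega_1,\dots,\omega_c\in R_1$. Then the $u_j$ and $\omega_2/\omega_1,\dots,\omega_c/\omega_1$ restrict to a transcendence basis of $\bC(G)$.

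Let $\sigma$ generate $\OO_X(rK_X)$ at $\eta$ for some $r>0$, and put $g_j=\omega_j^r/\sigma\in\OO_{X,\eta}$. We have
$$\ord_G g_j=r\theta(G),\qquad \ord_G\sigma=r\big(a(G)-1-\theta(G)\big).$$
Suppose that $\theta(G)=0$. Then the $g_j$ are units, so the restrictions of the $\omega_j/\omega_1$ are algebraic over $\bC(\eta)$. This forces $c=1$. But then $G$ is not exceptional and $\theta(G)=\mult_GZ>0$, a contradiction. Hence $\theta(G)>0$.

It follows that
$$\alpha=d\log g_1\wedge\dots\wedge d\log g_c\wedge du_1\wedge\dots\wedge du_{n-c}$$
has a simple pole, with non-zero residue, along $G$. Near $\eta$ on $X$, the poles of $\alpha$ are simple and are components of $\dv(g_1\cdots g_c)$, whose multiplicities are at least $r$. Therefore $g_1\cdots g_c\,\alpha^r/\sigma\in\OO_{X,\eta}$. Taking the order along $G$ gives
$$c\,\theta(G)-1-\big(a(G)-1-\theta(G)\big)\geq 0,$$
which is the required inequality since $c\leq n-i$.
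\end{proof}

\begin{lem}\label{red}
Assume that $K_X^n<\frac4{n+1}$. Then $p_g(X)=n$, and $\varphi\colon X'\to\bP^{n-1}$ has connected general fibers of genus $2$. The horizontal part of $Z$ is $2E$, where $E$ is a prime divisor mapping birationally onto $\bP^{n-1}$. Moreover $K_X^n\geq\theta(E)$.
\end{lem}

\begin{proof}
Let $C$ be a component of a general fiber of $\varphi$, and let $g\geq2$ be its genus. We have $M^{n-1}\equiv\nu C$, where $\nu$ is the degree of $\varphi(X')$ times the number of components of a general fiber. Since $(Z\cdot C)=2g-2$, the integer $b=(Z_{\rm red}\cdot C)$ is positive. By \eqref{chain} and Lemma~\ref{rees} with $i=0$,
$$K_X^n\geq \nu\,(\Theta\cdot C)\geq \frac{\nu\,(2g-2+b)}{n+1}.$$
Hence $\nu=1$, $g=2$ and $b=1$, and all the assertions follow.
\end{proof}

\section{The genus 2 fibration along a divisor}\label{sec3}

In this section we assume that $K_X^n<\frac4{n+1}$. Put $\bK=\bC(\bP^{n-1})$. Fix a prime divisor $\Gamma\subset\bP^{n-1}$, with local ring $\OO_\Gamma\subset\bK$ and uniformizer $t$. A prime divisor $G$ over $X$ \emph{lies over} $\Gamma$ if $\ord_G$ restricts on $\bK$ to a positive multiple of $\ord_\Gamma$.

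\subsection{Newton polygons}\

By Lemma~\ref{red}, $E$ is a rational Weierstrass point of the generic fiber of $\varphi$. A \emph{coordinate} is a function $y\in\bC(X)$ with polar divisor $2E$ on the generic fiber. It is unique up to an affine substitution over $\bK$.

Choose a generator $\Omega$ of $K_{\bP^{n-1}}$ at the generic point of $\Gamma$, and a non-zero $\omega\in R_1$ whose hyperplane is different from $\Gamma$. Define $z\in\bC(X)$ by
\begin{equation}\label{z}
\omega=\Omega\wedge\frac{dy}{z}.
\end{equation}
On the generic fiber $\omega/\Omega$ has divisor $2E$. Hence $\bC(X)=\bK(y,z)$ and
$$z^2=f(y)=f_5y^5+\dots+f_1y+f_0,$$
where $f\in\bK[y]$ is square-free of degree $5$.

The orders $v_j=\ord_\Gamma f_j$ do not depend on $\Omega$ and $\omega$. The \emph{Newton polygon} is the largest convex function $N$ on $[0,5]$ with $N(j)\leq v_j$ for $j=0,\dots,5$. It is finite on $[1,5]$. Replacing $y$ by $t^{-k}y$ changes $v_j$ to $v_j+k(j-2)$. We call this \emph{rescaling by $k$}.

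We now choose a convenient coordinate, in the spirit of the usual algorithms for minimal Weierstrass equations (cf.\ \cite{Liu}). Extend $\ord_\Gamma$ to a valuation $w$ of a splitting field of $f$. Call $y$ \emph{adapted} if $f$ has no three roots $c_1,c_2,c_3$ with $w(c_i-c_j)>w(c_1)$ for all $i,j$. This property does not depend on $w$, and it is preserved by rescaling.

\begin{lem}
Adapted coordinates exist.
\end{lem}

\begin{proof}
Suppose that there are three roots as above, and let $l$ be the denominator of $w(c_1)$. The leading coefficients of the roots of valuation $w(c_1)$ are the non-zero roots of a polynomial over $\bC(\Gamma)$. This polynomial has degree at most $5$ and involves only powers of $y^l$. It has a root of multiplicity at least $3$, which is necessarily unique. Hence $l=1$ and that root lies in $\bC(\Gamma)$.

So there is $c\in\bK$ with $w(c_i-c)>w(c_1)$ for $i=1,2,3$. Replace $y$ by $y-c$ and repeat. Any two triples of roots meet, so the integer $w(c_1)$ increases at each step. It is bounded by the largest valuation of a difference of two distinct roots. Thus the process stops.
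\end{proof}

\begin{lem}\label{newton}
Let $y$ be adapted and let $G$ lie over $\Gamma$. Put $T=\ord_Gt$ and $U=\ord_Gy$. Then
\begin{equation}\label{loc}
2a(G)\geq 2T-\min_{0\leq j\leq 5}\big(v_jT+(j-2)U\big).
\end{equation}
Equality holds if $G$ is \emph{monomial}, which means that
$$\ord_G\Big(\sum_j g_jy^j\Big)=\min_j\,(T\ord_\Gamma g_j+jU)\quad\text{for all } g_j\in\bK.$$
In particular, $N(2)\leq 2$.
\end{lem}

\begin{proof}
We have $a(G)=1+\ord_G\omega$. Adjoin the roots $c_1,\dots,c_5$ of $f$ to $\bC(X)$, and extend $\ord_G$ to a valuation $v$ of the resulting field. Choose $c\in\{0,c_1,\dots,c_5\}$ with $\rho=v(y-c)$ maximal, so that $\rho\geq U$. Write
$$\omega=\frac{t\,(y-c)}{z}\cdot\Big(\frac{\Omega}{t}\wedge d\log(y-c)\Big).$$
Up to a unit of $\OO_\Gamma$, the form in parentheses is a wedge product of logarithmic differentials, so it has at most a simple pole. In a finite extension, $1+\ord\omega$ is multiplied by the ramification index. Therefore
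$$a(G)\geq T+\rho-\tfrac12v(f).$$

We have $v(y-c_i)=\min\{U,v(c_i)\}$ unless $v(c_i)=U<v(y-c_i)$. Since $y$ is adapted, the latter happens for at most two roots. By Gauss's lemma,
$$v(f)\leq v(f_5)+\sum_i\min\{U,v(c_i)\}+2(\rho-U)=\min_j(v_jT+jU)+2(\rho-U).$$
This proves \eqref{loc}.

If $G$ is monomial, then $\frac\Omega t\wedge d\log y$ has a pole of order exactly $1$ along $G$, which gives equality. Monomial divisors exist for every rational value of $U/T$. As $a(G)>0$, we obtain
$$N(2)=\sup_{r\in\mathbb Q}\,\min_j\big(v_j+(j-2)r\big)\leq 2.\qedhere$$
\end{proof}

\subsection{Good and bad divisors}\

\begin{defn}\label{gb}
Fix an adapted coordinate. Call $\Gamma$ \emph{good} if some rescaling makes all $v_j$ non-negative, and \emph{bad} otherwise.

If $\Gamma$ is good, rescale by the smallest integer with this property. Then
\begin{equation}\label{good}
v_0,\dots,v_5\geq0,\qquad v_j\leq j-3\ \text{ for some } j\geq 3.
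\end{equation}
If $\Gamma$ is bad, rescale by the largest integer which makes one of $v_3,v_4,v_5$ negative. A further rescaling by $1$ must make one of $v_0,v_1,v_2$ negative. So
\begin{equation}\label{bad}
v_j\leq-1\ \text{ for some } j\geq3,\qquad v_i\leq 1-i\ \text{ for some } i\leq 2.
\end{equation}
Denote the resulting coordinate by $y_\Gamma$. In the rest of this section $z$, $v_j$ and $N$ refer to $y_\Gamma$. Put $e_\Gamma=v_5$ and
$$\delta_\Gamma=\begin{cases}\max\{N-2,0\},&\Gamma\text{ good},\\ N-2,&\Gamma\text{ bad},\end{cases}
\qquad \gamma_\Gamma=\frac32e_\Gamma-\int_2^5\delta_\Gamma(j)\,dj.$$
\end{defn}

\begin{lem}\label{one}\
\begin{enumerate}
\item If $G$ lies over $\Gamma$ and $a(G)=1$, then $\Gamma$ is good and $\ord_Gy_\Gamma\geq0$.
\item If $\Gamma$ is good and $s\in R_m$, then $s/\omega^m=s_0+s_1z$ with $s_0,s_1\in\OO_\Gamma[y_\Gamma]$.
\end{enumerate}
\end{lem}

\begin{proof}
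(1) By \eqref{loc}, $2a(G)\geq(2-v_j)T-(j-2)U$ for each $j$. If $\Gamma$ is good and $U\leq-1$, then \eqref{good} gives $2a(G)\geq(5-j)+(j-2)=3$. If $\Gamma$ is bad, then \eqref{bad} gives $2a(G)\geq 3T$ when $U\leq0$, and $2a(G)\geq(1+i)+(2-i)=3$ when $U\geq1$.

(2) The function $s/\omega^m$ is regular on the generic fiber away from $E$. So it has the stated form with $s_0,s_1\in\bK[y_\Gamma]$. Let $G$ be any monomial divisor with $U=0$, and put $v=\min_jv_j\geq 0$. By Lemma~\ref{newton}, $2a(G)=(2-v)T$, so $v\leq 1$. The equation $z^2=f$ shows that $T=1$ if $v=0$ and $T=2$ if $v=1$. In both cases $a(G)=1$.

Thus $s_0+s_1z$ is regular along every such $G$. These divisors are permuted by the hyperelliptic involution, so $s_0$ and $s_1z$ are regular along them too. Since $v\leq1$, the coefficients of $s_0$ and $s_1$ lie in $\OO_\Gamma$.
\end{proof}

Define
$$\gamma(e)=\begin{cases}\frac32e,&0\leq e\leq2,\\[2pt] \frac e2+4-\frac4e,&e\geq2,\end{cases}
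\qquad
\lambda(e)=\begin{cases}\frac{57}{10},&e\equiv2\pmod 3,\\[2pt] \frac{63}{10},&e\equiv1\pmod 3,\\[2pt] \frac{19}3,&e\equiv0\pmod 3.\end{cases}$$
The function $\gamma$ is increasing and concave with $\gamma(0)=0$. Hence it is subadditive.

\begin{lem}\label{contr}\
\begin{enumerate}
\item If $\Gamma$ is good, then $\gamma_\Gamma\geq\gamma(e_\Gamma)$. If moreover $e_\Gamma\leq2$, then $\delta_\Gamma=0$ on $[2,5]$.
\item If $\Gamma$ is bad, then $\gamma_\Gamma\geq\lambda(e_\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $e=e_\Gamma=N(5)$, and recall that $N(2)\leq2$.

(1) If $e\leq2$, then $N\leq2$ on $[2,5]$ by convexity. If $e\geq3$, then $v_3=0$ or $v_4\leq1$ by \eqref{good}. In either case convexity gives $N(j)\leq\max\{2,\frac e2(j-3)\}$ on $[2,5]$. Hence
$$\gamma_\Gamma\geq\frac32e-\frac{(e-2)^2}e=\gamma(e).$$

(2) By convexity,
$$\gamma_\Gamma=\frac32e+6-\int_2^5N(j)\,dj\geq 6-\frac32N(2).$$
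In particular $\gamma_\Gamma\geq\frac{51}8>\frac{19}3$ whenever $N(2)\leq-\frac14$. This settles the cases $i=1,2$ of \eqref{bad}. So assume that $v_0\leq1$. Three cases remain.

If $v_3\leq-1$, then $N(2)\leq-\frac13$ and we are done.

If $e\leq-1$, then $N(2)\leq\frac{3+2e}5$. So $\gamma_\Gamma$ is at least $\frac{57}{10}$, $\frac{63}{10}$ or $\frac{69}{10}$ according as $e=-1$, $e=-2$ or $e\leq-3$.

If $v_4\leq-1$ and $e\geq0$, then $N(2)\leq0$ and $N(4)\leq-1$. So $\int_2^5N\leq-1+\frac{e-1}2$, and $\gamma_\Gamma\geq\frac{15}2$.
\end{proof}

\section{Canonical volumes of varieties with canonical dimension $n-1$}\label{sec4}

\subsection{Setting}\

Until the end of the proof of Theorem~\ref{gen}, assume that $K_X^n<\frac4{n+1}$. Let $x_1,\dots,x_n$ be a basis of $R_1$ and let $H=(x_1=0)\subset\bP^{n-1}$. We regard $L$ as the effective divisor $\varphi^*H+\Theta$.

Take a coordinate $y$. For all but finitely many $\Gamma$, the non-zero coefficients and the discriminant of $f$ are units of $\OO_\Gamma$. For these we take $y_\Gamma=y$, so that $\Gamma$ is good and $e_\Gamma=\gamma_\Gamma=0$. For the others we choose $y_\Gamma$ as in Definition~\ref{gb}.

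The complement of $H$ is factorial. So, after multiplying $y$ by an element of $\bK$ and each $y_\Gamma$ by a unit, we may assume that
$$y_\Gamma=y-c_\Gamma\quad(\Gamma\neq H),\qquad y_H=(x_1/x_2)^p\,(y-c_H),$$
where $p\in\bZ$, $c_\Gamma\in\bK$, and almost all $c_\Gamma$ vanish.

From now on, let $z$ and $f$ be defined by \eqref{z} using $y$, $\omega=x_1$ and $\Omega=d\frac{x_2}{x_1}\wedge\dots\wedge d\frac{x_n}{x_1}$. Along $H$ we use instead $y_H$, $x_2$ and $(x_1/x_2)^n\Omega$, which replaces $z$ by $(x_1/x_2)^{p+n+1}z$. Thus $e_\Gamma=\ord_\Gamma f_5$ for $\Gamma\neq H$, while $e_H=\ord_Hf_5+2(p+n+1)-5p$. It follows that
\begin{equation}\label{e}
e:=\sum_\Gamma e_\Gamma\deg\Gamma=2(n+1)-3p.
\end{equation}

\subsection{The lower bound}\

\begin{prop}\label{lower}
We have
$$\varepsilon(Y)\geq-3+\sum_\Gamma\gamma_\Gamma\deg\Gamma.$$
If all $\Gamma$ are good and $e\leq2$, then also $K_X^n\geq\frac2p$.
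\end{prop}

\begin{proof}
Fix a positive integer $m$. For integers $\beta$ with $0\leq\beta\leq\frac{3m}{2n}$, set
$$\alpha_{\Gamma,\beta}=\Big\lceil\frac m{2n}\,\delta_\Gamma\Big(2+\frac{2n\beta}m\Big)\Big\rceil,\qquad
\psi_{\Gamma,\beta}=t_\Gamma^{\alpha_{\Gamma,\beta}}\,y_\Gamma^\beta,$$
where $t_\Gamma$ is a uniformizer of $\OO_\Gamma$. Outside a finite set $\mathcal S$ of divisors, which is independent of $m$, we have $\alpha_{\Gamma,\beta}=0$ and $\psi_{\Gamma,\beta}=y^\beta$.
\medskip

\noindent{\bf Step 1}. If $G\subset X'$ is a prime divisor with $\varphi(G)\supset\Gamma$ and $(L\cdot M^{n-2}\cdot G)>0$, then
\begin{equation}\label{pole}
\ord_G\psi_{\Gamma,\beta}+m\,\theta(G)\geq0.
\end{equation}

For horizontal $G\neq E$ this is clear. For $G=E$, Lemma~\ref{rees} gives $m\theta(E)\geq\frac{3m}n\geq2\beta$, as required.

Now let $G$ lie over $\Gamma$. If $a(G)=1$, then $\alpha_{\Gamma,\beta}\geq0$ and $\ord_Gy_\Gamma\geq0$ by Lemma~\ref{one}(1). If $a(G)\geq2$, put $j=2+\frac{2n\beta}m$. The minimum in \eqref{loc} is at most $N(j)T+(j-2)U$. So Lemmas~\ref{rees} and~\ref{newton} give
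$$m\,\theta(G)\geq\frac mn\,a(G)\geq\frac m{2n}\big(2-N(j)\big)T-\beta U\geq-\alpha_{\Gamma,\beta}T-\beta U,$$
which is \eqref{pole}.
\medskip

\noindent{\bf Step 2}. Sections on a surface.

Let $D$ be a reduced divisor on $X'$ containing $Z$, the zeros and poles of $y$, and those of $t_\Gamma$ and $y_\Gamma$ for $\Gamma\in\mathcal S$. Let $\ell\subset\bP^{n-1}$ be a general line and $S=\varphi^{-1}(\ell)$. By Bertini's theorem, $S$ is a smooth irreducible surface and $D|_S$ is reduced. The divisor $L|_S$ is nef and big. The line $\ell$ meets each $\Gamma\in\mathcal S$ transversally at general points.

Let $\mathcal V$ be the vector bundle on $\ell$, with generic fiber contained in $\bC(\ell)[y]$, which has local basis $\{\psi_{\Gamma,\beta}|_S\}_\beta$ at the points of $\ell\cap\Gamma$ for $\Gamma\in\mathcal S$, and local basis $\{y^\beta\}_\beta$ elsewhere. Put $\mathcal V_m=\mathcal V\otimes\OO_\ell(mH)$. The degree in $y$ filters $\mathcal V_m$, and the successive quotients are line bundles of degrees
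\begin{equation}\label{deg}
d_\beta=m-p\beta-\sum_\Gamma\alpha_{\Gamma,\beta}\deg\Gamma.
\end{equation}

We claim that
\begin{equation}\label{incl}
H^0(\ell,\mathcal V_m)\subset H^0(S,\lfloor mL|_S\rfloor).
\end{equation}
Let $s$ be a non-zero section of $\mathcal V_m$. Write $\dv(s)+mL|_S=A-B$ with $A$ and $B$ effective and without common components. A curve of $D|_S$ with positive $L$-degree lies on a unique component $G$ of $D$, and $(L\cdot M^{n-2}\cdot G)>0$. The multiplicities of $\Theta|_S$ and of the local bases along this curve are the same as along $G$. Hence Step 1 shows that no component of $B$ has positive $L$-degree. Thus $0=((A-B)\cdot B)\geq-B^2$, and $B=0$ by the Hodge index theorem. This proves \eqref{incl}.
\medskip

\noindent{\bf Step 3}. The first inequality.

By \eqref{deg} and the Riemann--Roch theorem,
$$h^0(\mathcal V_m)\geq\sum_\beta(d_\beta+1)=\frac{m^2}4\Big(\frac6n-\frac{9p}{2n^2}-\frac1{n^2}\sum_\Gamma\deg\Gamma\int_2^5\delta_\Gamma\Big)+O(m).$$
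As $L|_S$ is effective and big, some $H^0(S,\lfloor m_0L|_S\rfloor)$ contains both $1$ and a function outside the proper subfield $\bC(\ell)(y)$ of $\bC(S)$. By \eqref{incl},
$$h^0(S,\lfloor(m+m_0)L|_S\rfloor)\geq2h^0(\mathcal V_m).$$
Letting $m\to\infty$ and using \eqref{chain} and \eqref{e}, we get
$$n^2K_X^n\geq 6n-\frac92p-\sum_\Gamma\deg\Gamma\int_2^5\delta_\Gamma=3n-3+\sum_\Gamma\gamma_\Gamma\deg\Gamma.$$

\noindent{\bf Step 4}. The second inequality.

Assume that all $\Gamma$ are good and $e\leq2$. Then $p\geq\frac{2n}3$, and all $\delta_\Gamma$ vanish on $[2,5]$ by Lemma~\ref{contr}(1). Take $m=p$. The value $\beta=1$ is allowed, and $d_0=p$, $d_1=0$. So $\mathcal V_p$ has a section of degree $1$ in $y$. This section has a double pole along $E|_S$, whence $p\,\theta(E)\geq2$ by \eqref{incl}. We conclude by Lemma~\ref{red}.
\end{proof}

\subsection{The upper bound}\

\begin{prop}\label{upper}
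Assume that all $\Gamma$ are good and $p>0$. Then $K_X^n\leq\frac2p$. If equality holds, then $X$ is a hypersurface of the form \eqref{hyp}.
\end{prop}

\begin{proof}
{\bf Step 1}. The inequality.

The hyperelliptic involution $\iota$ acts on $R$, with $\iota^*x_1=-x_1$. So $R_m=R_m^+\oplus R_m^-$, where $s\in R_m^+$ if $s/x_1^m\in\bK[y]$, and $s\in R_m^-$ if $s/x_1^m\in\bK[y]z$. Multiplication by a fixed non-zero element of some $R_{m_0}^-$ embeds $R_m^-$ in $R_{m+m_0}^+$.

Let $0\neq s\in R_m^+$, and let $gy^\beta$ be the leading term of $s/x_1^m$. Its pole along $E$ shows that $2\beta\leq m\theta(E)$. By Lemma~\ref{one}(2), $g$ is a polynomial in $\frac{x_2}{x_1},\dots,\frac{x_n}{x_1}$ of degree at most $m-p\beta$. Put $\tau=\min\{\frac1p,\frac{\theta(E)}2\}$. Then
$$\dim R_m^+\leq\sum_{0\leq\beta\leq m\tau}\binom{m-p\beta+n-1}{n-1},$$
and therefore
$$K_X^n\leq\frac2p\big(1-(1-p\tau)^n\big)\leq\frac2p.$$

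\noindent{\bf Step 2}. A global coordinate.

Assume that $K_X^n=\frac2p$. Then $\theta(E)\geq\frac2p$ by Step 1, so $\theta(E)=\frac2p$ by Lemma~\ref{red}. Take $m$ such that $mK_X$ is very ample, and take a general $s\in R_m$. The function $s/x_1^m$ has a pole of order $m\theta(E)$ along $E$. So for $h=s\cdot\iota^*s$, the function $h/x_1^{2m}$ is a polynomial in $y$ of degree $\beta=\frac{2m}p$. Its leading coefficient is constant by Step 1, and we may assume that it is $1$.

Translate $y$ by an element of $\bK$, keeping all $y_\Gamma$ fixed, so that the coefficient of $y^{\beta-1}$ vanishes. For $\Gamma\neq H$, the coefficient of $y_\Gamma^{\beta-1}$ in $h/x_1^{2m}$ is then $\beta c_\Gamma$. Hence $c_\Gamma\in\OO_\Gamma$ by Lemma~\ref{one}(2). In the same way $(x_1/x_2)^pc_H\in\OO_H$. Thus
$$\OO_\Gamma[y_\Gamma]=\OO_\Gamma[y]\quad(\Gamma\neq H),\qquad \OO_H[y_H]=\OO_H[(x_1/x_2)^py].$$

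\noindent{\bf Step 3}. The canonical ring.

Put $\hat y=x_1^py$ and $\hat z=x_1^{p+n+1}z$. These are homogeneous elements of the fraction field of $R$. By Step 2 and \eqref{good}, $\hat z^2$ is a weighted homogeneous polynomial in $x_1,\dots,x_n,\hat y$. By Step 2 and Lemma~\ref{one}(2),
$$R\subset\bC[x_1,\dots,x_n,\hat y,\hat z],$$
and $h\in\bC[x_1,\dots,x_n,\hat y]$ is monic in $\hat y$. Therefore $\hat y$ and $\hat z$ are integral over $R$. Since $R$ is normal, the inclusion is an equality.
\end{proof}

\subsection{Proofs of the main theorems}\

The two propositions combine into the following more precise statement.

\begin{thm}\label{gen}
Let $Y$ be a minimal $n$-fold of general type with canonical dimension $n-1$, where $n\geq4$, and assume that $K_Y^n<\frac4{n+1}$. Then one of the following holds.
\begin{enumerate}
\item The canonical model of $Y$ is a hypersurface \eqref{hyp} with $p=\lfloor\frac{2(n+1)}3\rfloor$, and $K_Y^n=\frac2p$.
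\item There is an integer $e\geq3$ with $e\equiv2(n+1)\pmod 3$ such that
$$\varepsilon(Y)\geq\frac e2+1-\frac4e.$$
If moreover $e<2(n+1)$, then $K_Y^n\leq\frac6{2(n+1)-e}$.
\item $\varepsilon(Y)$ is at least $\frac{27}{10}$, $\frac{33}{10}$ or $\frac{10}3$, according as $n\equiv0$, $1$ or $2\pmod 3$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that all $\Gamma$ are good, so that $e\geq0$. If $e\leq2$, then (1) follows from \eqref{e} and Propositions~\ref{lower} and~\ref{upper}. If $e\geq3$, then $\sum\gamma_\Gamma\deg\Gamma\geq\gamma(e)$ by Lemma~\ref{contr}(1) and subadditivity. The same propositions now give (2).

Suppose next that some $\Gamma_0$ is bad. By Lemma~\ref{contr}, all $\gamma_\Gamma$ are non-negative. If $\deg\Gamma_0=1$ and every other $\Gamma$ is good with $e_\Gamma=0$, then $e=e_{\Gamma_0}$ and $\sum\gamma_\Gamma\deg\Gamma\geq\lambda(e)$. Otherwise this sum is at least $\frac{57}{10}+\frac32>\lambda(e)$. Hence $\varepsilon(Y)\geq\lambda(e)-3$. This is (3), because $e\equiv2(n+1)\pmod3$.
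\end{proof}

\begin{proof}[Proof of Theorem~\ref{min}]
Suppose that $Y$ has canonical dimension $n-1$ and $K_Y^n=\frac2p$. Then $K_Y^n\leq\frac3n<\frac4{n+1}$ and $\varepsilon(Y)\leq0$. So only case (1) of Theorem~\ref{gen} is possible.

Conversely, if the canonical model $X$ has the form \eqref{hyp}, then $K_X=\OO_X(1)$ by adjunction. Hence $K_X^n=\frac2p$, and $|K_X|$ is spanned by $x_1,\dots,x_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
For $n\geq7$ we have $\frac4{n+1}>\frac3n+\frac{10}{3n^2}$. So we may assume that $K_Y^n<\frac4{n+1}$, and only case (2) of Theorem~\ref{gen} needs discussion. The values $e=3$ and $e=4$ give the bounded intervals for $n\equiv2$ and $n\equiv1$ respectively. The function $\frac e2+1-\frac4e$ is increasing. Its values at $e=5,6,7$, which correspond to $n\equiv0,2,1$, are $\frac{27}{10}$, $\frac{10}3$ and $\frac{55}{14}>\frac{33}{10}$.
\end{proof}

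\section{Examples attaining the bounds}\label{sec5}

\subsection{General construction}\

Our examples are double covers of toric varieties. The criterion below is an adaptation to double covers of the description of pluricanonical forms by the Fine interior of a Newton polytope (see \cite{Bat}).

Let $n\geq3$ and $p\geq2$. Give $x_1,\dots,x_n$ degree $1$ and $y$ degree $p$. Put
$$d=2(p+n+1),\qquad e=d-5p=2(n+1)-3p.$$
We identify Laurent monomials with their exponents $\xi=(m_1,\dots,m_n;\beta)$. A \emph{weight} is a non-zero vector $u=(u_1,\dots,u_n;u_y)\in\bZ^{n+1}$ with $\min_{1\leq i\leq n} u_i=0$. The weights represent the non-trivial one-parameter subgroups of the torus $\mathbb T$ of $\bP(1^n,p)$.

Let $\mathcal M$ be a finite set of at least two Laurent monomials of degree $d$, and let $f$ be a general linear combination of them. Set
$$\phi(u)=u_1+\dots+u_n+u_y-\frac12\min_{\xi\in\mathcal M}\langle u,\xi\rangle\in\tfrac12\bZ.$$

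\begin{lem}\label{toric}
Let $\mathcal U$ be a finite set of primitive weights with $\phi=1$ on $\mathcal U$. Put
$$\Sigma=\{\xi\in\mathbb R^{n+1}\mid\langle u,\xi\rangle\geq0\text{ for all }u\in\mathcal U\}.$$
Assume that $\Sigma$ is the cone over a polytope $P\subset(\deg=1)$ whose lattice points are exactly $x_1,\dots,x_n$, that $\dim P=n$, and that
\begin{equation}\label{crit}
\phi(u)+\langle u,\xi\rangle\geq1\quad\text{for every weight }u\text{ and every }\xi\in P.
\end{equation}
Then the double cover $z^2=f$ of $\mathbb T$ has a minimal model $Y$ of general type and of canonical dimension $n-1$, with
$$K_Y^n=2\int_\Sigma\exp(-\deg\xi)\,d\xi.$$
\end{lem}

\begin{proof}
Let $W$ be a smooth projective toric variety whose fan contains the rays of $\mathcal U$ and on whose cones $\min_{\mathcal M}\langle u,\cdot\rangle$ is linear. By Bertini's theorem, the closure of $(f=0)$ and the toric boundary form a divisor with simple normal crossings. So the normal double cover $V\to W$ defined by $f$ is Gorenstein and klt, hence canonical.

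Let $\Omega_{\mathbb T}$ be an invariant $n$-form on $\mathbb T$, and put $\eta=x_1\cdots x_ny\,\Omega_{\mathbb T}/z$. This expression has degree $-1$. If $\xi$ is a Laurent monomial of degree $m>0$, then $\xi\eta^m$ is a rational $m$-canonical form on $V$ without zeros or poles over $\mathbb T$. Its order along a divisor over the ray of a primitive weight $u$ is
$$r_u\big(\langle u,\xi\rangle+m\phi(u)\big)-m,$$
where the ramification index $r_u$ is $1$ if $\phi(u)\in\bZ$, and $2$ otherwise. By our assumptions, $\xi\eta^m$ is regular if and only if $\xi\in mP$.

These regular forms are a basis of one eigenspace of the covering involution on $H^0(V,mK_V)$. In particular $V$ is of general type, and it has a minimal model by \cite{BCHM}. For $m=1$ the other eigenspace is $H^0(W,K_W)=0$, so the canonical map is $[x_1:\dots:x_n]$. For $m\to\infty$ the two eigenspaces have the same growth, as one sees by multiplying by a fixed non-zero pluricanonical form from the second one. Counting the lattice points of $mP$ gives the volume.
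\end{proof}

\subsection{Three series of examples}\

\begin{exmp}\label{exH}
Let $e\geq0$, and let $\mathcal M$ consist of $x_i^d$ and $x_i^ey^5$ for $1\leq i\leq n$. Let $\mathcal U$ be the set of the $n+1$ coordinate vectors. Then $\beta\leq\frac12$ on $P$.

Every weight has some $u_i=0$. If $u_y\geq0$, the monomial $x_i^d$ gives $\phi(u)\geq1$. If $u_y<0$, the monomial $x_i^ey^5$ gives $\phi(u)\geq\frac32|u_y|\geq1+\frac12|u_y|$. So \eqref{crit} holds, and
$$K_Y^n=\frac2p=\frac6{2(n+1)-e}.$$
For $e=0,1$, these lie in the families of \cite[Section 6]{CJL}.
\end{exmp}

\begin{exmp}\label{exA}
Let $e\geq3$ and $s=\frac{e-2}3$. Let $\mu$ be a positive integer with
$$s\mu\in\bZ,\qquad \mu-1\leq\frac{4n}{e+4}.$$
The last condition says that $k=(2+s)\mu$ is at most $2p+e$. Let $\mathcal M$ consist of
$$x_1^d,\quad x_2^d,\quad x_1^ey^5,\quad x_1^2y^2x_i^{2n},\quad x_2^ky^3x_i^{2p+e-k}\qquad(2\leq i\leq n).$$
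Let $\mathcal U$ consist of the coordinate vectors and $u^*=(\mu,1,0,\dots,0;-s\mu)$. The minimum of $u^*$ on $\mathcal M$ is $2\mu(1-s)$, so $\phi=1$ on $\mathcal U$. Again $\beta\leq\frac12$ on $P$. We verify \eqref{crit} in two cases.

Suppose that $u_1u_2=0$. If $u_y\geq0$ or $u_1=0$, we argue as in Example~\ref{exH}. If $u_y<0$ and $u_1>0=u_2$, then $x_2^{2p+e}y^3$ gives $\phi(u)\geq1+\frac12|u_y|$, which suffices.

Suppose that $u_1,u_2\geq1$, so that $u_i=0$ for some $i\geq3$. Put
$$c=\min\{u_1/\mu,\,u_2\},\qquad\rho=-u_y-s\mu c.$$
The last entry of $u-cu^*$ is $-\rho$, and the other entries are non-negative. Hence $\langle u,\xi\rangle\geq-\frac12\max\{\rho,0\}$ on $P$. The monomial $x_1^2y^2x_i^{2n}$ gives $\phi(u)\geq u_2\geq 1$, which suffices if $\rho\leq0$. Let $\rho>0$. If $c=u_1/\mu$, then $x_1^ey^5$ gives $\phi(u)\geq u_2+\frac32\rho$. If $c=u_2$, then $x_2^ky^3x_i^{2p+e-k}$ gives $\phi(u)\geq u_2+\frac12\rho$.

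Thus Lemma~\ref{toric} applies. Integrating first over $\beta$ and using $p+s=\frac{2n}3$, we find
$$K_Y^n=\frac2p\Big(1-\frac s{p+s}\cdot\frac{s\mu}{p+s\mu}\Big)=\frac3n\Big(1+\frac s{p+s\mu}\Big).$$
Equivalently,
\begin{equation}\label{epsA}
\varepsilon(Y)=3\Big(\frac{\mu-1}n+\frac2{e-2}\Big)^{-1}.
\end{equation}
\end{exmp}

\begin{exmp}\label{exB}
Let $n\equiv1\pmod3$ and $p=\frac{2n+1}3$, so that $e=1$. Let $\mu\geq6$ be a multiple of $3$ with $\mu-1\leq\frac{10n}{11}$. Then $k=\frac{11\mu}3$ is at most $d+1$. Let $\mathcal M$ consist of
$$x_1^d,\quad x_1y^5,\quad x_1^2y^2x_i^{2n},\quad x_1^{-1}x_2^kx_i^{d+1-k}\qquad(2\leq i\leq n).$$
Let $\mathcal U$ consist of $u^*=(\mu,1,0,\dots,0;\frac\mu3)$ and all coordinate vectors except the first. The minimum of $u^*$ on $\mathcal M$ is $\frac{8\mu}3$, so $\phi=1$ on $\mathcal U$.

The polytope $P$ is the simplex with vertices
$$x_1,\ x_3,\ \dots,\ x_n,\quad (y^3/x_1)^{1/(2n)},\quad (x_2^\mu/x_1)^{1/(\mu-1)}.$$
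A lattice point of $P$ has $\beta=0$ and $m_2\leq1$, hence $m_1\geq0$. So it is one of $x_1,\dots,x_n$. Put
$$A=u_1-3u_y,\qquad B=u_1-\mu u_2,\qquad C=u_2+\dots+u_n.$$
To prove \eqref{crit}, it is enough to show that
\begin{equation}\label{critB}
\phi(u)\geq1+\max\{0,\tfrac16A,\tfrac13B\}.
\end{equation}
The monomial $x_1y^5$ always gives $\phi(u)\geq C+\frac12A$.

Suppose that $u_1=0$, so that $B\leq0$. If $u_y\geq0$, then $A\leq0$ and $x_1^d$ gives $\phi(u)\geq1$. If $u_y<0$, then $A\geq3$ and $\frac12A\geq1+\frac16A$.

Suppose that $u_1>0$, so that $u_i=0$ for some $i\geq2$. The last two monomials give $\phi(u)\geq C$ and $\phi(u)\geq C+\frac{11}6B-\frac13A$. Averaging the latter bound with $C+\frac12A$, with coefficients $\frac35$ and $\frac25$, we get
$$\phi(u)\geq C+\max\{0,\tfrac12A,\tfrac{11}{10}B\}.$$
This implies \eqref{critB} if $C\geq1$. If $C=0$, then $B=u_1\geq1$, so the half-integer $\phi(u)$ is at least $\frac32$. Hence $\phi(u)-1\geq\frac13\phi(u)$, and \eqref{critB} follows again.

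By Lemma~\ref{toric}, integrating first over $m_1$,
$$K_Y^n=\frac2{(1-\frac1\mu)(p-\frac13)}=\frac3n\cdot\frac\mu{\mu-1},\qquad \varepsilon(Y)=\frac{3n}{\mu-1}.$$
\end{exmp}

\subsection{Optimality}\

\begin{proof}[Proof of Theorem~\ref{sharp}]
Example~\ref{exH} with $e=0,1,2$ gives the volumes $v_{n,n-1}$, whose excesses tend to $-3$, $-\frac32$ and $0$. With $e=3,4$ it attains the two upper bounds in Theorem~\ref{gap}. The five lower bounds are attained as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
dimension & example & $\mu$ & $\varepsilon(Y)$\\ \hline
$n\equiv0\pmod 9$ & \ref{exA} with $e=5$ & $4n/9+1$ & $27/10$\\ \hline
$n\equiv4\pmod 6$ & \ref{exA} with $e=4$ & $n/2+1$ & $2$\\ \hline
$n\equiv22\pmod{33}$ & \ref{exB} & $10n/11+1$ & $33/10$\\ \hline
$n\equiv14\pmod{21}$ & \ref{exA} with $e=3$ & $4n/7+1$ & $7/6$\\ \hline
$n\equiv5\pmod{15}$ & \ref{exA} with $e=6$ & $2n/5+1$ & $10/3$\\ \hline
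\end{tabular}
\end{center}

By Theorem~\ref{gap}, each $\Lambda_i$ is contained in the stated set. For the converse, fix $e\geq3$ and let $n\to\infty$ with $2(n+1)\equiv e\pmod3$. In Example~\ref{exA} we can choose multiples $\mu$ of $3$ such that $\frac{\mu-1}n$ tends to any given point of $[0,\frac4{e+4}]$. By \eqref{epsA}, the limits of the excess fill the interval
$$I_e=\Big[\frac e2+1-\frac4e,\ \frac32(e-2)\Big].$$
We have $I_3=[\frac76,\frac32]$ and $I_4=[2,3]$. For $e\geq5$ the intervals $I_e$ and $I_{e+3}$ meet. So $I_5,I_8,\dots$ cover $[\frac{27}{10},\infty)$, and $I_6,I_9,\dots$ cover $[\frac{10}3,\infty)$. Finally, Example~\ref{exB} shows in the same way that $[\frac{33}{10},\infty)\subset\Lambda_1$.
\end{proof}

\begin{rem}
For $n\geq 7$, Theorem~\ref{gap} and the table determine the second smallest volume exactly when $n\equiv0\pmod9$, $n\equiv4\pmod6$ or $n\equiv14\pmod{21}$. In the other dimensions, Example~\ref{exA} with the largest admissible $\mu$ determines it only up to $O(n^{-3})$. For $4\leq n\leq6$, Theorem~\ref{gen} gives the conclusion of Theorem~\ref{gap} for volumes below $\frac4{n+1}$. We have not treated the analogous questions in canonical dimension $n-2$.
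\end{rem}

\begin{thebibliography}{BCHM}
\bibitem[Bat]{Bat} V. V. Batyrev, \emph{Canonical models of toric hypersurfaces}, Algebr. Geom. 10 (2023), 394--431.
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.
\bibitem[CEW]{CEW} M. Chen, L. Esser, C. Wang, \emph{On explicit birational geometry for minimal $n$-folds of canonical dimension $n-1$}, arXiv:2201.08966.
\bibitem[CHJ]{CHJ} M. Chen, Y. Hu, C. Jiang, \emph{The Noether inequality for threefolds and three moduli spaces with minimal volumes}, arXiv:2407.01276.
\bibitem[CJL]{CJL} M. Chen, C. Jiang, B. Li, \emph{On minimal varieties growing from quasismooth weighted hypersurfaces}, arXiv:2005.09828.
\bibitem[HZ]{HZ} Y. Hu, T. Zhang, \emph{Algebraic threefolds of general type with small volume}, Math. Ann. 391 (2025); arXiv:2204.02222.
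\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{Deformations of canonical singularities}, J. Amer. Math. Soc. 12 (1999), 85--92.
\bibitem[Kob]{Kob} M. Kobayashi, \emph{On Noether's inequality for threefolds}, J. Math. Soc. Japan 44 (1992), 145--156.
\bibitem[Liu]{Liu} Q. Liu, \emph{Mod\`eles entiers des courbes hyperelliptiques sur un corps de valuation discr\`ete}, Trans. Amer. Math. Soc. 348 (1996), 4577--4610.
\end{thebibliography}
\end{document}
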